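\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\LDS}{\mathrm{LDS}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
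\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A classification of the Harish-Chandra modules of vector-valued cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kudla realized the nine $(\g,K)$-modules generated by a harmonic vector by means of vector-valued Maass forms that may grow exponentially. We determine what can be obtained from cusp forms alone, for any given subgroup of finite index in $\SL_2(\Z)$, among all Harish-Chandra modules and for all eigenvalues. A module embeds in a space of vector-valued cusp forms if and only if it has no non-zero finite dimensional submodule. We also find, up to discrete series summands, exactly which modules are a full generalized eigenspace of the Casimir operator on such a space.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

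Let $\Gamma$ have finite index in $\SL_2(\Z)$ and let $\rho$ be a finite dimensional representation of $\Gamma$. A modular form of type $\rho$ lifts to a function on $G:=\SL_2(\R)$, and this function generates a $(\g,K)$-module. Following work of Schulze-Pillot \cite{SP}, Bringmann and Kudla \cite{BK} listed nine possibilities for the module of a harmonic Maass form of integral weight. Their main theorem says that all nine occur. Alfes-Neumann, Burban, and Raum \cite{ABR} extended this to polyharmonic forms, which give ten families of cyclic modules, and half-integral weight is treated in \cite{AR}. In all of this work the forms may grow exponentially. The examples of \cite{BK} for the cases I(b), I(c), and III(c) do grow in this way, and cusp forms appear there only for the irreducible modules II(a) and III(a).

For unitary $\rho$, cusp forms can only generate semisimple modules. For non-unitary $\rho$ whose parabolic eigenvalues have modulus one, Deitmar \cite{De} proved that each generalized eigenspace $\A_\lambda(\Gamma,\rho)$ of the Casimir operator on cusp forms has finite length. In this paper we determine which modules arise.

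Our first result, Corollary~\ref{cor-sub}, concerns submodules. \emph{For every $\Gamma$, a Harish-Chandra module embeds in the space of cusp forms of some type $\rho$ if and only if it has no non-zero finite dimensional submodule.} The module need not be cyclic and its eigenvalues are arbitrary. If it is indecomposable, then $\rho$ can be taken to be irreducible and of finite order at the cusps, so that the forms have ordinary Fourier expansions. In particular, exactly seven of the nine modules of \cite{BK} are generated by harmonic cusp forms.

Our main result, Theorem~\ref{main}, describes the whole of $\A_\lambda(\Gamma,\rho)$. Fix $\lambda$ and the parity of the weights. If no finite dimensional representation has this eigenvalue and parity, then there is no constraint: \emph{every non-zero module is isomorphic to $\A_\lambda(\Gamma,\rho)$ for an irreducible $\rho$.} This covers polyharmonic forms of weight $1$. It also shows that the Laplacian of a fixed modular curve can be given any such complex eigenvalue, with any Jordan type, by an irreducible twist. Suppose instead that the eigenvalue and parity are those of the representation of dimension $l$. Write $R,L$ for the raising and lowering operators and $M_k$ for the part of a module $M$ of weight $k$. Then, \emph{up to discrete series summands, the modules $\A_\lambda(\Gamma,\rho)$ are exactly the modules $M$ that have no non-zero finite dimensional submodule and satisfy}
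\begin{equation}\label{obstruction}
\ker(L|M_{1-l})\subset L^lM_{l+1},\qquad \ker(R|M_{l-1})\subset R^lM_{-l-1}.
\end{equation}
The obstruction \eqref{obstruction} comes from the non-holomorphic Eisenstein series $E_2^*$. For example, if $f$ is a holomorphic cusp form of weight $0$, then $f=\frac\pi3L(E_2^*f)$.

For the proof, we first construct types for which a single weight space of $\A_\lambda$ is a line, starting from characters of a subgroup of large index (Section~\ref{sec-ex}). Iterated extensions of these produce a prescribed module, and a dimension count deforms the resulting type to an irreducible one (Section~\ref{sec-ext}). Modules with a finite dimensional quotient need a further extension, by an Eichler integral (Section~\ref{sec-sing}).

Several ingredients are borrowed. The description of modules by a quiver is due to Gelfand \cite{Ge} and was brought into this subject in \cite{ABR}; see \cite{BG} for the representation theory of this quiver. The proof of \eqref{obstruction} adapts the construction of $E^*_{m+2}$ in \cite{BK}, and tensoring with symmetric powers is used in both \cite{BK} and \cite{ABR}. Lemma~\ref{fermi} is modelled on the use of large complex quasi-momenta for periodic operators \cite{Th,FKT}, and Lemma~\ref{petri} plays the role of the Petri map in Brill--Noether theory.

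\section{Vector-valued cusp forms}

We fix a parity $\e\in\{0,1\}$ for the weights. There is then no loss in assuming that $-1\in\Gamma$. A \emph{type} is a finite dimensional complex representation $(\rho,V)$ of $\Gamma$ with $\rho(-1)=(-1)^\e$. A function $\varphi:G\to V$ has type $\rho$ if $\varphi(\gamma g)=\rho(\gamma)\varphi(g)$ for $\gamma\in\Gamma$. Let $K=\mathrm{SO}(2)$, let $H$, $R=X_+$, $L=X_-$ be the basis of $\g=\mathfrak{sl}_2(\C)$ used in \cite{BK}, and put
\begin{equation}\label{casimir}
\Omega:=4RL+(H-1)^2=4LR+(H+1)^2.
\end{equation}
A function has weight $k$ if $H\varphi=k\varphi$, it is holomorphic if $L\varphi=0$, and it is harmonic if $RL\varphi=0$. Complex conjugation interchanges $R$ and $L$.

For a cusp $P$, let $T_P$ be the positively oriented unipotent generator of its stabilizer modulo $\pm1$. We use a coordinate $\tau=u+iv$ in which $T_P\tau=\tau+1$. On functions of weight $k$, restricted to upper triangular matrices,
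\[
R=iv\partial_u+v\partial_v+\tfrac k2,\qquad L=-iv\partial_u+v\partial_v-\tfrac k2 .
\]
Growth conditions refer to vertical strips at all cusps and are imposed on all derivatives. A \emph{cusp form} is a smooth, $K$-finite, $\Omega$-finite function that decays exponentially. Let $\A(\Gamma,\rho)=\A(\rho)$ be the $(\g,K)$-module of cusp forms of type $\rho$, let $\A_\lambda(\rho)$ be the generalized $\lambda$-eigenspace of $\Omega$, and let $S_k(\rho)$ be the space of holomorphic cusp forms of weight $k$. The functor $\A_\lambda$ is left exact. For functions of types $\rho$ and $\rho^\vee$ we write $(\varphi,\psi)$ for the pointwise bilinear pairing and put $\pr\varphi\psi:=\int_{\Gamma\backslash G}(\varphi,\psi)$. The transposes of $R$ and $L$ are $-R$ and $-L$.

Let $F_m$ be the irreducible representation of $G$ of dimension $m+1$. Its weight vectors $x$ give functions $g\mapsto gx$ of type $F_m$, which we call $e_{-m},e_{2-m},\dots,e_m$ and normalize by $Re_j=e_{j+2}$. Multiplication by these functions, and induction from a subgroup $\Lambda$, give
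\begin{equation}\label{tensor}
\A(\rho\otimes F_m)\simeq\A(\rho)\otimes F_m,\qquad \A(\Gamma,\Ind_\Lambda^\Gamma\rho)\simeq\A(\Lambda,\rho).
\end{equation}
Here we recall that, if $\Omega$ has the single generalized eigenvalue $\nu^2$ on $M$, then $M\otimes F_m$ is $\Omega$-finite with eigenvalues among the $(\nu+j)^2$, where $j$ is a weight of $F_m$ \cite{Ko}. The $\End F_m$-valued function $N(g):=gX_+g^{-1}$ has weight $2$ and satisfies $RN=0$ and $Ne_j=Re_j$.

We call $\rho$ \emph{non-singular} if all eigenvalues of all $\rho(T_P)$ have modulus one and are different from $1$. The finiteness assertion in the next lemma is known \cite{De}, and the Fourier expansions are studied in \cite{FPR}. We include a proof because we need the dependence on $\rho$.

\begin{lemma}\label{analytic}
Let $\rho_0$ be non-singular.
\begin{enumerate}
\item[(i)] Every $K$-finite, $\Omega$-finite function of type $\rho_0$ and of polynomial growth is a cusp form.
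\item[(ii)] The module $\A_\lambda(\rho_0)$ has finite length, and $\pr{\ }{\ }$ identifies its contragredient with $\A_\lambda(\rho_0^\vee)$. The functor $\A_\lambda$ is exact on non-singular types.
\item[(iii)] Fix finitely many weights $k$ and a small disc about $\lambda$, and let $\V_k(\rho)$ be the sum of the $\A_{\lambda'}(\rho)_k$ with $\lambda'$ in the disc. Near $\rho_0$ in $\Hom(\Gamma,\GL(V))$, the $\V_k(\rho)$ form holomorphic vector bundles, dual to the $\V_{-k}(\rho^\vee)$, on which $R$ and $L$ act holomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
At a cusp write $\rho_0(T_P)=e^{2\pi iY}$, where $Y$ has spectrum in $(0,1)$. Given a small $\delta>0$, choose an inner product in which $Y$ is within $\delta$ of a Hermitian matrix $Y_0$ with the same spectrum. If $\varphi$ has weight $k$ and is killed by a polynomial of degree $r$ in $\Omega$, expand
\[
(\varphi,\Omega\varphi,\dots,\Omega^{r-1}\varphi)=\sum_{n\in\Z}e^{2\pi iu(n+Y)}\varphi_n(v).
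\]
Then $\varphi_n''=\big(4\pi^2(n+Y)^2+O((1+|n|)/v)\big)\varphi_n$. Thus $Z(v):=\sum_n|\varphi_n(v)|^2$ satisfies $Z''\ge\kappa Z$ for large $v$, with $\kappa>0$, and so it either grows or decays exponentially. If it decays, so do all derivatives of $\varphi$, by interior elliptic estimates. This proves (i). It also shows that square integrable generalized eigenfunctions are cusp forms, and the argument remains valid for all $\rho$ near $\rho_0$.

Let $y\ge1$ be a smooth invariant function equal to $v$ high in each cusp. Let $L^2_k$ be the space of functions of type $\rho_0$ and weight $k$ that are square integrable on a standard fundamental domain. Let $\D_k$ be the completion of the smooth ones with compact support modulo $\Gamma$ under $\|R\varphi\|+\|L\varphi\|+\|y\varphi\|$. By Rellich's lemma, the inclusion $\D_k\subset L^2_k$ is compact.

Choose a metric on the flat bundle, and a unitary connection, which in the frame $e^{2\pi iuY}$ at each cusp are the inner product above and $d+2\pi iY_0\,du$. The corresponding operators $R^0,L^0$ are negative adjoints of each other, and $\|R^0\varphi\|^2-\|L^0\varphi\|^2=O(\|\varphi\|^2)$. On the $n$th Fourier term, $R^0-L^0=k-4\pi v(n+Y_0)$. Hence $\|y\varphi\|\le C\|L^0\varphi\|+O(\|\varphi\|)$, with $C$ independent of $\delta$. The differences $R-R^0$ and $L-L^0$ are multiplication operators of size at most $2\pi\delta y+O(1)$. For small $\delta$ it follows that
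\begin{equation}\label{apriori}
\|\varphi\|_{\D_k}\ll\|L\varphi\|+\|\varphi\|,\qquad \|\varphi\|_{\D_k}\ll\|R\varphi\|+\|\varphi\|,
\end{equation}
and that the form of $\lambda_0-\Omega$, namely $4\pr{L\varphi}{R\psi}+(\lambda_0-(k-1)^2)\pr\varphi\psi$, is coercive for large $\lambda_0$. By the Lax--Milgram lemma, $\Omega$ has a resolvent $L_k^2\to\D_k$. It is compact on $L^2_k$, and its transpose is the resolvent for $\rho_0^\vee$ in weight $-k$. This gives finite dimensionality and duality in each weight. Finite length then follows from \eqref{casimir}, and exactness follows from left exactness and duality.

Finally, choose a smooth function $\beta$ on the upper half plane with $\sum_{\gamma\in\Gamma/\pm1}\beta(\gamma^{-1}\tau)=1$, supported in the union of a compact set and one strip at each cusp, and independent of $v$ high in these strips. For $\rho$ near $\rho_0$, the matrix
\begin{equation}\label{gauge}
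\Pi_\rho(\tau):=\sum_{\gamma\in\Gamma/\pm1}\beta(\gamma^{-1}\tau)\rho(\gamma)\rho_0(\gamma)^{-1}
\end{equation}
is invertible and carries functions of type $\rho_0$ to functions of type $\rho$. It turns $R,L$ into $R+\Pi_\rho^{-1}(R\Pi_\rho)$ and $L+\Pi_\rho^{-1}(L\Pi_\rho)$. The added terms are $O(y)$, so these are holomorphic families of bounded operators $\D_k\to L^2_{k\pm2}$. The resolvent and its Riesz projections are therefore holomorphic as maps $L^2_k\to\D_k$, which proves (iii).
\end{proof}

A \emph{closed form} with values in a representation $U$ is a pair $\alpha=(\alpha_+,\alpha_-)$ of functions of type $U$, of weights $\pm2$ and polynomial growth, with $L\alpha_+=R\alpha_-$. Then $\alpha=(RQ,LQ)$ for a function $Q$ on the upper half plane, whose periods define a class in $H^1(\Gamma,U)$. If $\alpha$ decays exponentially, this class is \emph{parabolic}, i.e., it vanishes on each $\langle T_P\rangle$. Conversely, a cocycle $z$ gives a closed form of size $O(y)$ through $Q=\sum\beta(\gamma^{-1}\tau)z(\gamma)$, and this form depends continuously on $z$ and on the representation.

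By \eqref{gauge}, the derivatives of $R,L$ along a tangent vector to $\Hom(\Gamma,\GL(V))$ are the components $\alpha_+,\alpha_-$ of the corresponding closed form. Similarly, for an extension $0\to\rho''\to\rho\to\rho'\to0$, functions of type $\rho$ become pairs on which $R$ and $L$ act by
\begin{equation}\label{triangular}
\begin{pmatrix}R&\alpha_+\\0&R\end{pmatrix},\qquad\begin{pmatrix}L&\alpha_-\\0&L\end{pmatrix}.
\end{equation}
For cusp forms $\varphi,\psi$ of opposite weights, both killed by $\Omega-\lambda$, put
\begin{equation}\label{green}
[\alpha;\varphi,\psi]:=\pr{\alpha_+L\varphi}{\psi}-\pr{\alpha_-\varphi}{R\psi}.
\end{equation}
This is the pairing of $\alpha$ with the Green's form of \cite{LZ}. Integration by parts shows that it depends only on the class of $\alpha$. It has two interpretations, both immediate from \eqref{casimir}. First, if $\lambda$ is a simple eigenvalue and $\pr\varphi\psi=1$, then $4[\alpha;\varphi,\psi]$ is the derivative of the eigenvalue along $\alpha$. Second, let $\rho',\rho''$ be non-singular, with $\A_\lambda(\rho')_k=\C\varphi$ and $\A_\lambda(\rho''^\vee)_{-k}=\C\psi$. Then, for the extension \eqref{triangular}, $\Omega-\lambda$ is non-zero on $\A_\lambda(\rho)_k$ if and only if $[\alpha;\varphi,\psi]\ne0$.

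\section{Some linear algebra of $(\g,K)$-modules}

A Harish-Chandra module is a $(\g,K)$-module of finite length. Let $\HC(\lambda,\e)$ be the category of those of parity $\e$ on which $\Omega-\lambda$ is nilpotent. Every Harish-Chandra module is a finite direct sum of objects of such categories. By \eqref{casimir}, $R$ and $L$ are bijections between $M_k$ and $M_{k+2}$ unless $\lambda=(k+1)^2$. There are three cases, and in each we attach to $M$ a space $W$ with a nilpotent endomorphism $c$.
\begin{enumerate}
\item[\bf A.] $\lambda\ne(k+1)^2$ for all $k\equiv\e\pmod2$. Put $W=M_\e$ and $c=\Omega-\lambda$.
\item[\bf B.] $\lambda=0$ and $\e=1$. Put $W=M_1\oplus M_{-1}$, with $c=L$ on $M_1$ and $c=R$ on $M_{-1}$. The irreducible modules are the limits of discrete series $\LDS^\pm(0)$.
\item[\bf C.] $\lambda=l^2$ with $l\ge1$ and $\e\equiv l+1\pmod 2$. Put $W=M_{1-l}$ and $c=\Omega-\lambda$. The irreducible modules are $\FD(l)=F_{l-1}$ and the discrete series $\DS^\pm(l)$, with extreme weight $\pm(l+1)$.
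\end{enumerate}
In cases A and B, $M$ is determined by $(W,c)$, together with the grading in case B. In case C, the category is equivalent to that of diagrams of finite dimensional spaces
\[
E_-\rightleftarrows W\rightleftarrows E_+
\]
in which both composites $W\to E_\pm\to W$ equal the same nilpotent map $c$; see \cite{Ge} and \cite[Section~1]{ABR}. Here $E_\pm=M_{\pm(l+1)}$, and the arrows are $L,R$ on the left and $R^l,L^l$ on the right, up to invertible functions of $\Omega$. We define subspaces of $W$ by
\[
\K^+:=\ker L,\qquad \K^-:=\ker R^l,\qquad \I^+:=L^lM_{l+1},\qquad \I^-:=RM_{-l-1}.
\]
Then $c\K^\pm=0$ and $cW\subset\I^\pm$. We consider the following conditions:
\begin{enumerate}
\item[(C1)] $\K^+\cap\K^-=0$, i.e., $M$ has no non-zero finite dimensional submodule;
\item[(C2)] $\K^+\subset\I^+$ and $\K^-\subset\I^-$, i.e., \eqref{obstruction} holds;
\item[(C3)] $\I^++\I^-=W$, i.e., $M$ has no non-zero finite dimensional quotient.
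\end{enumerate}

\begin{lemma}\label{data}
In case C, $M$ is determined by $(W,c,\K^\pm,\I^\pm)$ and the dimensions of $E_\pm$. Increasing $\dim E_\pm$ by one adds a direct summand $\DS^\pm(l)$.
\end{lemma}

\begin{proof}
Fix a complement of $cW$ in $\I^\pm$. Then $E_\pm$ is the direct sum of the image of $W$, which is $W/\K^\pm$ mapping to $W$ by $c$, a subspace mapping isomorphically onto the complement, and a subspace mapping to zero.
\end{proof}

Suppose that (C2) holds. The two flags $\K^\pm\subset\I^\pm\subset W$ have a common adapted basis. We give a basis vector the \emph{class} $(a,b)$, where $a=0,1,2$ according as it lies in $\K^+$, $\I^+\setminus\K^+$, or $W\setminus\I^+$, and $b$ is defined in the same way by the other flag. Conditions (C1) and (C3) exclude $(0,0)$ and $(2,2)$, respectively. In case B, the class of a vector of weight $\pm1$ is its sign, and in case A there is only one class. An ordered pair of classes is \emph{admissible} in case A always, in case B if the signs differ, and in case C if the first class has $a,b\ge1$ and the second has $a,b\le1$.

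\begin{lemma}\label{basis}
Assume {\rm(C1)} and {\rm(C2)} in case C. Then $W$ has an adapted basis $w_1,\dots,w_n$ such that $cw_j$ is a combination of those $w_i$, $i<j$, for which the pair of classes of $(w_j,w_i)$ is admissible. In case C, the classes may be taken in the order
\[
(0,1),\ (1,0);\qquad(1,1);\qquad(1,2),\ (2,1),\ (2,2);\qquad(0,2),\ (2,0).
\]
\end{lemma}

\begin{proof}
In cases A and B this is the nilpotency of $c$. In case C, $c$ kills the vectors with $ab=0$, and its image lies in the span $\I^+\cap\I^-$ of those with $a,b\le1$. It remains to change basis in the span of the vectors of class $(1,1)$, so that $c$ is strictly triangular on it modulo the classes $(0,1)$ and $(1,0)$.
\end{proof}

\section{A classification}

\begin{theorem}\label{main}
Let $\Gamma$ have finite index in $\SL_2(\Z)$ and let $M\ne0$ lie in $\HC(\lambda,\e)$.
\begin{enumerate}
\item[(i)] In cases A and B, there is an irreducible non-singular type $\rho$, with all $\rho(T_P)$ of finite order, such that $\A_\lambda(\Gamma,\rho)\simeq M$.
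\item[(ii)] In case C, there is a type $\rho$ such that
\begin{equation}\label{goal}
\A_\lambda(\Gamma,\rho)\simeq M\oplus\DS^+(l)^{r_+}\oplus\DS^-(l)^{r_-}\qquad\text{for some }r_\pm\ge0
\end{equation}
if and only if $M$ satisfies {\rm(C1)} and {\rm(C2)}.
\item[(iii)] There is a non-singular $\rho$ with \eqref{goal} if and only if $M$ satisfies {\rm(C1)}, {\rm(C2)}, and {\rm(C3)}. It can then be taken irreducible, with all $\rho(T_P)$ of finite order.
\end{enumerate}
\end{theorem}

By Lemma~\ref{analytic}(i), parts (i) and (iii) also describe the generalized eigenspaces in the space of all automorphic forms of moderate growth. The existence statements are proved in Sections~\ref{sec-ex}--\ref{sec-sing}.

\begin{proof}[Proof of necessity]
The conditions pass to direct summands, so it suffices to check them for $\A_\lambda(\rho)$. By Bol's identity, an element of $\K^+\cap\K^-$ is the lift of a polynomial in $\tau$, which cannot decay unless it is zero. This gives (C1), and (C3) follows for non-singular $\rho$ by duality.

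Let $f\in\K^+$, put $m=l-1$, and regard $E_2^*$ as a function on $G$, so that $LE_2^*=3/\pi$. For $j\ge1$ we have $LR^jf=j(m+1-j)R^{j-1}f$ and $LR^jE_2^*=-j(j+1)R^{j-1}E_2^*$. As in \cite[Section~6]{BK}, set
\[
\varphi:=\sum_{r=0}^m\frac1{r+1}\binom mr\,R^{m-r}f\cdot R^rE_2^*.
\]
The coefficient of $R^{m-r-1}f\cdot R^rE_2^*$ in $L\varphi$ is $\binom mr(m-r)-\binom m{r+1}(r+1)=0$, so $L\varphi=\frac3\pi R^mf$. The function $\varphi$ decays exponentially, and $(\Omega-\lambda)\varphi=4RL\varphi$ lies in $\A_\lambda(\rho)$. Hence $\varphi\in\A_\lambda(\rho)_{l+1}$. Since $L^l\varphi$ is a non-zero constant times $f$, we get $f\in\I^+$. Complex conjugation gives the other inclusion in \eqref{obstruction}.
\end{proof}

\begin{corollary}\label{cor-sub}
A Harish-Chandra module embeds in $\A(\Gamma,\rho)$ for some finite dimensional $\rho$ if and only if it has no non-zero finite dimensional submodule. One can take all $\rho(T_P)$ of finite order, and $\rho$ irreducible if the module is indecomposable.
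\end{corollary}

\begin{proof}
Necessity was just shown. For the converse, by taking direct sums we may assume that the module lies in one $\HC(\lambda,\e)$, and only case C needs an argument. Replace $E_\pm$ by $E_\pm\oplus W$, where the new summand maps identically to $W$ and receives the zero map. The enlarged module has the same $\K^\pm$ and has $\I^\pm=W$, so Theorem~\ref{main}(iii) applies.
\end{proof}

\begin{corollary}
For every $\Gamma$ and in every weight in which they are defined, the modules {\rm I(b), I(c), I(d), II(a), II(b), III(a)}, and {\rm III(c)} of \cite{BK} are generated by harmonic cusp forms of irreducible type. The modules {\rm I(a)} and {\rm III(b)} are never generated by a cusp form.
\end{corollary}

Indeed, I(a) and III(b) are the only ones with a finite dimensional submodule. Their realizations in \cite{BK} have polynomial growth, so none of the nine cases requires exponential growth.

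\begin{remark}
The theorem does not prescribe $r_\pm$, and it does not assert irreducibility when (C3) fails. The modules for different eigenvalues cannot in general be prescribed independently: multiplication by $E_4$ embeds the space $\K^+$ for $l+4$ in the space $\K^+$ for $l$.
\end{remark}

\section{Examples}\label{sec-ex}

Let $p\ge7$ be a prime and put $\Lambda:=\{\pm1\}\times(\Gamma\cap\Gamma(p))$ and $D:=[\Gamma:\Lambda]$. Then $D\to\infty$ with $p$. The group $\Lambda/\pm1$ is free. Its compactified modular curve $X$ has genus $g_X\ge3$ and $h\ge24$ cusps, and
\begin{equation}\label{euler}
2g_X-2+h=[\SL_2(\Z):\Gamma]\,D/6.
\end{equation}
Until further notice, types are types of $\Lambda$, and $W(\rho),\K^\pm(\rho),\I^\pm(\rho)$ refer to $\A_\lambda(\rho)$. A non-singular type is \emph{elementary} if $\dim W(\rho)=1$. It then has a class. An elementary type $\rho'$ is \emph{linked} to an elementary type $\rho''$ if there is an extension $0\to\rho''\to\rho\to\rho'\to0$ with $c\ne0$ on $W(\rho)$. In this section we prove the following.

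\begin{proposition}\label{elementary}
Given a list of $n$ classes, other than $(0,0)$ and $(2,2)$, there are irreducible elementary types $\rho_1,\dots,\rho_n$ of these classes such that:
\begin{enumerate}
\item[(a)] $\rho_j$ is linked to $\rho_i$ whenever their pair of classes is admissible;
\item[(b)] the eigenvalues of all the $\rho_j(T_P)$, listed with multiplicity, are distinct roots of unity;
\item[(c)] $\dim\rho_j=O(1)$ and, in case C, $D/12\le\dim\A_\lambda(\rho_j)_{\pm(l+1)}=O(D)$, with constants depending only on $\lambda$ and $\Gamma$.
\end{enumerate}
\end{proposition}

Since $\Lambda/\pm1$ is free, its spaces of representations are smooth, and a cocycle extends continuously to nearby representations by keeping its values on free generators. Hence the non-vanishing of \eqref{green} for some $\alpha$ persists under small deformations of the types and eigenforms. Property (b) will come from the next lemma.

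\begin{lemma}\label{cusps}
Let $(\sigma,V)$ be irreducible and non-singular. Let $\Phi$ be a holomorphic map from a neighborhood of $\sigma$ to $\C^r$, $r\ge0$, whose differential is surjective on the cocycles with parabolic class. Then every value close enough to $\Phi(\sigma)$ is attained, in this neighborhood, at an irreducible $\rho$ for which the eigenvalues of the $\rho(T_P)$ are distinct roots of unity outside any given finite set.
\end{lemma}

\begin{proof}
Consider the map $(\rho,(x_P))\mapsto(x_P\rho(T_P)x_P^{-1})_P$, with $x_P\in\GL(V)$. Its values are tuples whose determinants have product $1$. The cokernel of its differential at $(\sigma,1)$ is that of $H^1(\Lambda,\End V)\to\bigoplus_PH^1(\langle T_P\rangle,\End V)$. By Poincar\'e duality this is dual to $(\End V)^\Lambda=\C$. So the map is a submersion to the manifold of such tuples. The kernel of its differential projects onto the cocycles with parabolic class, so it remains a submersion when $\Phi$ is added as a further component. Now triangularize the $\sigma(T_P)$ and move their diagonal entries slightly, keeping the product equal to $1$, to distinct roots of unity outside the given set.
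\end{proof}

We also recall some classical facts. Let $\chi$ be a unitary character with $\chi(-1)=-1$ and $\chi(T_P)=e^{2\pi ia_P}$, $0<a_P<1$. Any $a_P$ with integral sum occur. For odd $k$, $S_k(\chi)$ is the space of sections of a line bundle on $X$ of degree $k(g_X-1+h/2)-\sum a_P$, and $h$ is even. Twisting $\chi$ by the unitary characters of $\pi_1(X)$ gives all line bundles of that degree. For $k=1$, the bundles of $\chi$ and $\chi^{-1}$ are Serre dual.

\subsection{Case A}

Choose a holomorphic differential $dJ$ on $X$ with simple zeros, none of them at a cusp, such that the periods of $\operatorname{Im}J$ lie in $\pi\Z$. This is possible because the first two conditions are open and non-empty, while the differentials for which these periods lie in $\pi\mathbb Q$ are dense. Put $\omega:=RJ$, a holomorphic cusp form of weight $2$. The $2g_X-2$ zeros of $dJ$ impose $g_X-1$ conditions on holomorphic differentials, so some $g_X-1$ of them impose independent conditions. Choose $\chi$, with all $a_P=\frac12$, whose line bundle in weight $1$ has these points as divisor. By Riemann--Roch,
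\[
S_1(\chi)=\C f,\qquad S_1(\chi^{-1})=\C f',\qquad ff'=\omega .
\]
Let $\chi_{t,x}$ be the product of $\chi$ and the multiplier of $\exp(tJ+x\bar J)$. It is non-singular. Division by this exponential identifies functions of type $\chi_{t,x}$ with functions of type $\chi$, and turns $R,L$ into $R+t\omega$ and $L+x\bar\omega$.

By \eqref{apriori}, $L:\D_1\to L^2_{-1}$ has closed range. Its kernel is $\C f$ and its range is the annihilator of $f'$. Likewise $R:\D_{-1}\to L_1^2$ has kernel $\C\bar f'$ and its range is the annihilator of $\bar f$. Since $\pr{\omega\bar f'}{\bar f}=\|\omega\|^2\ne0$, we can fix a small $t_0>0$ for which $R+t_0\omega$ is invertible. In this subsection $n$ denotes a large integer and $t=t_0+n$.

\begin{lemma}\label{fermi}
Let $|\mu_0|<B$. For large $n$ there is $x=O(1/n)$ such that $\mu_0$ is the only eigenvalue of $RL$ on $\A(\chi_{t,x})_1$ in the disc $|\mu|\le B$, and it is algebraically simple. Its derivative with respect to $x$ is non-zero. After the identification above and scaling, the weight $1$ eigenforms $\varphi$ of type $\chi_{t,x}$ and $\psi$ of type $\chi_{t,x}^{-1}$ tend to $f$ and $f'$ in $\D_1$ as $n\to\infty$.
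\end{lemma}

\begin{proof}
The function $\theta:=\exp(J-\bar J)$ is invariant and has modulus one, and $R\theta=\omega\theta$. Hence
\[
U_n:=(R+t\omega)^{-1}=\theta^{-n}U_0\theta^n,
\]
where $U_0:L_1^2\to L^2_{-1}$ is compact. By the Riemann--Lebesgue lemma, $\theta^n\to0$ weakly. So the uniformly bounded operators $U_n$ and their transposes $U_n'$ tend to $0$ strongly, and therefore in norm as maps $\D_1\to L^2_{-1}$. We claim that
\begin{equation}\label{estimates}
\|U_nf\|,\ \|U_n'f'\|=o(n^{-1/2}),\qquad n\pr{U_nf}{f'}\longrightarrow\operatorname{vol}(\Lambda\backslash G).
\end{equation}
Let $\zeta$ be a local coordinate at a zero of $f'$, and let $q=e^{2\pi i\tau}$ at a cusp. Take a cutoff function $\kappa_n$, obtained by rescaling a fixed one, which vanishes for $|\zeta|\le n^{-1/2}$ and for $|q|\le1/n$, and equals $1$ outside the discs of twice these radii. Put
\[
p_n:=\frac{\kappa_n}{tf'},\qquad r_n:=f-(R+t\omega)p_n=(1-\kappa_n)f-Rp_n ,
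\]
so that $U_nf=p_n+U_nr_n$. Near a zero of $f'$ we have $p_n\ll1/(n|\zeta|)$ and $Rp_n\ll1/(n|\zeta|^2)$. These neighborhoods contribute $O(n^{-2}\log n)$ to $\|p_n\|^2$ and $O(1/n)$ to $\|r_n\|^2$. At a cusp we have $|f|\asymp|f'|\asymp(v|q|)^{1/2}$. The contribution of the cusp to either squared norm is thus
\[
\ll\frac1{n^2}\int_{|q|\ge1/n}\frac{dv}{v|q|}+\int_{|q|\le2/n}\frac{|q|\,dv}v\ll\frac1{n\log n}.
\]
So $\sqrt n\,p_n\to0$ in norm, while $\sqrt n\,r_n$ is bounded in norm and tends to $0$ locally uniformly off a finite subset of $X$. Therefore $\sqrt n\,\theta^nr_n\to0$ weakly, and the compactness of $U_0$ gives $\|U_nf\|=o(n^{-1/2})$. The same argument applies to $U_n'=-(R-t\omega)^{-1}$. Finally,
\[
\pr{U_nf}{f'}=\frac1t\int\kappa_n+\pr{r_n}{U_n'f'},
\]
and the last term is $o(1/n)$. This proves \eqref{estimates}.

The eigenvalue equation is
\begin{equation}\label{eigen}
T\varphi=0,\qquad T:=L+x\bar\omega-\mu U_n,\qquad\varphi\in\D_1.
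\end{equation}
Let $f^\perp\subset\D_1$ be a closed complement of $\C f$. The map $(\varphi_1,x)\mapsto L\varphi_1+x\bar\omega f$ is an isomorphism $f^\perp\times\C\to L^2_{-1}$, because $\pr{\bar\omega f}{f'}=\|\omega\|^2$. For large $n$ and $|\mu|\le2B$, the implicit function theorem gives a unique small solution $(\varphi_1,x_n(\mu))$ of \eqref{eigen} with $\varphi=f+\varphi_1$. It is holomorphic in $\mu$ and has norm $O(\|U_nf\|)$. Since $L$ is bounded below on $f^\perp$, every solution of \eqref{eigen} with $x$ small is a multiple of one of this form. Thus $\mu$ is an eigenvalue exactly when $x=x_n(\mu)$, and its eigenspace is then a line.

Pairing \eqref{eigen} with $f'$ gives
\[
x_n(\mu)\,\pr{\bar\omega\varphi}{f'}=\mu\pr{U_nf}{f'}+\mu\pr{\varphi_1}{U_n'f'}.
\]
By \eqref{estimates}, $nx_n(\mu)\to\mu\operatorname{vol}(\Lambda\backslash G)/\|\omega\|^2$ uniformly for $|\mu|\le2B$. So, for large $n$, $x_n$ is injective with non-zero derivative on $|\mu|\le B$. Take $x=x_n(\mu_0)$.

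A Jordan chain at $\mu_0$ would put $U_n\varphi$ in the range of $T$. Differentiating \eqref{eigen} in $\mu$ would then put $x_n'(\mu_0)\bar\omega\varphi$ in that range. This is impossible, because the range is $Tf^\perp$ and $(\varphi_2,x')\mapsto T\varphi_2+x'\bar\omega\varphi$ is still an isomorphism on $f^\perp\times\C$. Hence $\mu_0$ is simple, with derivative $1/x_n'(\mu_0)$. The eigenform $\psi$ exists by duality if $\mu_0\ne0$, and for $\mu_0=0$ we have $x=0$ and $\psi=f'$. It satisfies $(L-x\bar\omega+\mu_0U_n')\psi=0$, so it tends to $f'$ after scaling.
\end{proof}

We now obtain an irreducible elementary type $\sigma$ and an exponentially decaying closed form $\alpha$ for which \eqref{green} is non-zero. If $\e=1$, take $\mu_0=\lambda/4$, $\sigma=\chi_{t,x}$, and $\alpha=(0,\bar\omega)$.

If $\e=0$, write $\lambda=\nu^2$ with $\operatorname{Re}\nu\ge0$. Put $z=(\nu+1)/2$, $\mu_0=z^2$, and $\sigma=\chi_{t,x}\otimes F_1$. Since $\nu$ is not an odd integer, both $(\nu\pm1)^2$ fall under case A in odd weight. Since $|\nu-1|\le|\nu+1|$, Lemma~\ref{fermi} and \eqref{tensor} show that $\A_\lambda(\sigma)$ lies in $\A_{(\nu+1)^2}(\chi_{t,x})\otimes F_1$. The weight $0$ part of this product has the basis $\varphi e_{-1}\mp z^{-1}(L\varphi)e_1$. Using $RL\varphi=z^2\varphi$, $RL(L\varphi)=(z^2-1)L\varphi$, and $Le_1=e_{-1}$, one finds that these are eigenvectors of $\Omega$, with the distinct eigenvalues $\nu^2$ and $(\nu+2)^2$. So $\sigma$ is elementary, with eigenform and dual eigenform
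\[
\varphi^\sharp=\varphi e_{-1}-z^{-1}(L\varphi)e_1,\qquad\psi^\sharp=\psi e_{-1}-z^{-1}(L\psi)e_1.
\]
Take $\alpha=(0,\bar\omega^2N)$. The invariant pairing on $F_1$ is alternating. Hence, after the identification with functions of types $\chi^{\pm1}$, $[\alpha;\varphi^\sharp,\psi^\sharp]$ is a non-zero constant times
\[
\pr{\bar\omega^2\varphi}{(R-t\omega)\psi}=-t\int|\omega|^4+o(t).
\]
This is non-zero for large $n$.

For either parity, $\sigma$ is linked to itself, and Lemma~\ref{cusps} applies with $\Phi$ equal to the eigenvalue. Choosing the $\rho_j$ one after the other, close to $\sigma$ and with eigenvalue $\lambda$, proves Proposition~\ref{elementary} in case A.

\subsection{Case B}

From now on $\chi$ is a unitary character with $\sum a_P=h/2-1$ whose line bundle in weight $1$, of degree $g_X$, is general. Thus $S_1(\chi)=\C f$ and $S_1(\chi^{-1})=0$. Since $\Omega$ is self-adjoint for unitary types, $\A_0(\chi^{\pm1})=\LDS^\pm(0)$. For $l\ge0$ put
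\[
\sigma_\pm:=\chi^{\pm1}\otimes F_l,\qquad s:=fe_{-l}\in S_{1-l}(\sigma_+).
\]
These types are irreducible and non-singular, and $\sigma_-$ is both the dual and the complex conjugate of $\sigma_+$.

\begin{lemma}\label{petri}
Let $\sigma'\in\{\sigma_+,\sigma_-\}$ and $0\ne\xi\in S_{l+1}(\sigma'^\vee)$. There is an exponentially decaying closed form $(0,\alpha_-)$, with values in $\Hom(\sigma_+,\sigma')$, such that $\pr{\alpha_-s}\xi\ne0$.
\end{lemma}

\begin{proof}
The scalar functions $\xi_j:=(e_{2j-l},\xi)$, $0\le j\le l$, have weight $2j+1$ and are not all zero. We have $L\xi_0=0$, and $L\xi_j$ is a multiple of $\xi_{j-1}$. So the first non-zero $\xi_j$ is holomorphic. Put $\alpha_-:=\overline{f\xi_j}\,N^j$. This has weight $-2$ and is killed by $R$, and $\pr{\alpha_-s}\xi=\int|f\xi_j|^2$.
\end{proof}

In case B take $l=0$. By Lemma~\ref{analytic}(iii), all non-singular characters near $\sigma_\pm$ are elementary of class $\pm$. By \eqref{triangular}, an extension of $\sigma_+$ by $\sigma_-$ has $c\ne0$ exactly when $\pr{\alpha_-f}f\ne0$. Lemma~\ref{petri} provides such an $\alpha$, and the non-vanishing persists for nearby characters. Complex conjugation gives the links in the other direction. Lemma~\ref{cusps}, with $r=0$, completes this case.

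\subsection{Case C}

Let $l\ge1$. Only the modules $\A_{4j^2}(\chi)$, $0\le j\le l$, contribute to $\A_\lambda(\sigma_+)$ in \eqref{tensor}. For $j\ge1$ they have no vectors of weight $1$, since $\Omega\le0$ in that weight, so they are sums of discrete series. Such a summand, tensored with $F_l$, misses either the weight $1-l$ or the weight $l-1$, and so contributes only discrete series to $\A_\lambda(\sigma_+)$. It follows that $W(\sigma_+)=\C s$, and the dual space in weight $l-1$ is $\C\bar s$. Since $Ls=0$ and $R\bar s=0$, we have $\K^+=W$ and $\I^-=0$. By (C1) and (C3), $\K^-=0$ and $\I^+=W$. So $\sigma_+$ has class $(0,2)$, and $\sigma_-$ has class $(2,0)$.

By Riemann--Roch and \eqref{euler}, the modules $\A_{4j^2}(\chi)$ have length $O(D)$, and
\[
\dim S_{2l+1}(\chi^{\pm1})\ge g_X-1+h/2\ge D/12.
\]
As $\A_\lambda(\sigma_+)$ contains $S_{2l+1}(\chi)e_{-l}$ and $\overline{S_{2l+1}(\chi^{-1})}e_l$, the bounds in (c) hold for $\sigma_\pm$. The same dimensions occur for nearby elementary types, because an eigenvalue other than $\lambda$ on $\V_{\pm(l+1)}$ would also occur on the line $\V_{1-l}$.

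Let $\eta\in\A_\lambda(\sigma_+)_{-l-1}$ and $\xi\in\A_\lambda(\sigma_+^\vee)_{l+1}$. Then $R\eta=0$ since $\I^-=0$, and $L\xi=0$ by duality since $\K^+=W$. Therefore
\begin{equation}\label{functional}
\alpha\longmapsto\pr{\alpha_+\eta}{\bar s}-\pr{\alpha_-s}\xi
\end{equation}
depends only on the class of $\alpha$. Unless $\eta=\xi=0$, it is non-zero on some parabolic class. For $\xi\ne0$ this is Lemma~\ref{petri}. For $\xi=0$, apply that lemma to $\bar\eta$, then conjugate and transpose.

For $\rho$ near $\sigma_+$, choose holomorphic generators $\varphi_\rho$ of $\V_{1-l}(\rho)$ and $\psi_\rho$ of $\V_{l-1}(\rho^\vee)$ extending $s$ and $\bar s$. Using dual holomorphic frames, put
\[
\Phi(\rho):=(L\varphi_\rho,R\psi_\rho)\in\V_{-l-1}(\rho)\oplus\V_{l+1}(\rho^\vee)\simeq\C^r\oplus(\C^r)^*.
\]
Here $r\ge g_X-1+h/2\ge2$. We have $\Phi(\sigma_+)=0$, and the differential of $\Phi$, paired with $(\xi,\eta)$, is the negative of \eqref{functional}. So Lemma~\ref{cusps} applies, and $\Phi$ can be given any small value. The eigenvalue of $\Omega$ on $\varphi_\rho$ is
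\begin{equation}\label{moved}
\lambda-4\pr{L\varphi_\rho}{R\psi_\rho}/\pr{\varphi_\rho}{\psi_\rho}.
\end{equation}
Thus $\rho$ is elementary if the two components of $\Phi(\rho)$ pair to zero. The conditions $\K^-=0$ and $\I^+=W$ are open. Hence such a $\rho$ has $a=0$ or $1$ according as $L\varphi_\rho$ is zero or not, and $b=2$ or $1$ according as $R\psi_\rho$ is zero or not. Since $r\ge2$, we obtain the classes $(0,2),(0,1),(1,2),(1,1)$, with property (b), arbitrarily close to $\sigma_+$. Conjugation gives the remaining classes near $\sigma_-$.

It remains to prove (a). Let $(\rho',\rho'')$ have an admissible pair of classes. By conjugation we may assume that $\rho'$ is near $\sigma_+$.

Suppose first that $\rho''$ is near $\sigma_-$. For the pair $(\sigma_+,\sigma_-)$ itself, \eqref{green} equals $-\pr{\alpha_-s}{R^ls}$, and $R^ls$ is holomorphic and non-zero. By Lemma~\ref{petri} and continuity, \emph{every elementary type near $\sigma_+$ is linked to every elementary type near $\sigma_-$}.

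Suppose next that $\rho''$ is near $\sigma_+$. By admissibility, $L\varphi_{\rho'}\ne0$. If there were a sequence of unlinked pairs of this kind tending to $(\sigma_+,\sigma_+)$, we could divide \eqref{green} by the norm of $(L\varphi_{\rho'},R\psi_{\rho''})$ and pass to a subsequence. In the limit, \eqref{functional} would vanish identically for some $(\eta,\xi)\ne0$, a contradiction. This proves Proposition~\ref{elementary}. \qed

\section{Extensions and irreducible types}\label{sec-ext}

We now prove the existence statements in Theorem~\ref{main}(i) and (iii). In case C, if $W=0$, then $M$ is a sum of discrete series. We then use a single type near $\sigma_+$, with property (b), for which \eqref{moved} differs from $\lambda$. It has $W=0$ and at least $D/12-1$ copies of each discrete series, and its induction to $\Gamma$ is irreducible by the argument in Section~\ref{sec-irr}. So let $n=\dim W\ge1$. Take a basis as in Lemma~\ref{basis} and types $\rho_j$ of the corresponding classes as in Proposition~\ref{elementary}.

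\subsection{Building the module}\label{sec-build}

Let $\rho'$ be an iterated extension of types $\rho_i$ to which $\rho_j$ is linked. Given an extension of $\rho_j$ by $\rho'$, lift a fixed generator of $W(\rho_j)$ and apply $c$. Since $W$ is an exact functor, this defines a linear map
\begin{equation}\label{extmap}
\Ext^1_\Lambda(\rho_j,\rho')\longrightarrow W(\rho')/cW(\rho'),
\end{equation}
natural in $\rho'$. It is surjective for $\rho'=\rho_i$, by the definition of a link. Both sides are right exact in $\rho'$, the left side because $\Ext^2_\Lambda=0$. By induction on the length, \eqref{extmap} is surjective. After changing the lift, we can therefore give its image under $c$ any prescribed value in $W(\rho')$. In case B we replace the target by its part of sign opposite to that of $\rho_j$. Then $\rho'$ may also have constituents of the same sign as $\rho_j$, since for these the target is zero.

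We construct extensions $0\to\rho^{(j-1)}\to\rho^{(j)}\to\rho_j\to0$, starting from $\rho^{(0)}=0$, together with identifications $W(\rho^{(j)})=\langle w_1,\dots,w_j\rangle$ that respect $c$. In cases A and B, apply the preceding paragraph to $\rho'=\rho^{(j-1)}$ and the value $cw_j$. Then $\rho:=\rho^{(n)}$ has $\A_\lambda(\rho)\simeq M$.

In case C, let $w_1,\dots,w_{n_0}$ be the vectors with $a,b\le1$. If $w_j$ has $ab=0$, take the split extension. Otherwise apply the same paragraph to $\rho'=\rho^{(\min(j-1,n_0))}$ and the value $cw_j$, and push the extension out along $\rho'\subset\rho^{(j-1)}$. Put $\rho:=\rho^{(n)}$.

If $w_j$ has $a=0$, then $\rho_j$ is a subrepresentation of $\rho$, so $w_j\in\K^+(\rho)$. The dimension of a kernel is subadditive in exact sequences, so these vectors span $\K^+(\rho)$. Next, $\rho/\rho^{(n_0)}=\bigoplus_{j>n_0}\rho_j$. If $w_j$ has $a=2$, it follows that the $j$th coordinate vanishes on $\I^+(\rho)$. The dimension of a cokernel is subadditive as well, so $\I^+(\rho)$ is spanned by the $w_j$ with $a\le1$. The same argument applies to $\K^-$ and $\I^-$. Hence $\A_\lambda(\rho)$ and $M$ have the same data $(W,c,\K^\pm,\I^\pm)$. For large $D$, Lemma~\ref{data} and Proposition~\ref{elementary}(c) give \eqref{goal} for the group $\Lambda$.

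\subsection{Making the type irreducible}\label{sec-irr}

Let $(\pi,V):=\Ind_\Lambda^\Gamma\rho$ and $\pi_j:=\Ind_\Lambda^\Gamma\rho_j$. By \eqref{tensor}, $\A_\lambda(\Gamma,\pi)$ is the desired module. The group $\Gamma/\Lambda$ acts faithfully on the cusps of $\Gamma(p)$, hence on those of $\Lambda$. By property (b), the conjugates of $\rho_j$ under $\Gamma/\Lambda$ are pairwise non-isomorphic, so $\pi_j$ is irreducible. At a cusp of $\Gamma$, all cusps of $\Lambda$ above it have the same relative width $d$, and the eigenvalues of $\pi$ there are all the $d$th roots of those of $\rho$. They are therefore distinct roots of unity, different from $1$.

Since $\Gamma$ is virtually free, $H^2(\Gamma,\cdot)$ vanishes on complex representations. Hence $\Hom(\Gamma,\GL(V))$ is smooth at $\pi$, of dimension $\dim Z^1(\Gamma,\End V)$ \cite{We}. Consider the germ at $\pi$ of the analytic subset $\mathcal Z$ on which the following are the same as for $\pi$:
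\begin{enumerate}
\item the characteristic polynomials at the cusps of $\Gamma$;
\item in fixed holomorphic frames of the bundles $\V_k$, the matrix of $c$ in cases A and B, and the matrices of $R$ and $L$ between the weights $-l-1,\dots,l+1$ in case C.
\end{enumerate}
Every point of $\mathcal Z$ is non-singular, has finite order at the cusps, and has the same module $\A_\lambda$ as $\pi$. In case C, the bundles $\V_k$ with $|k|<l$ have rank $n$, and the two outer ones have rank $O(D)$. Also $\dim V=O(D)$. So in all cases $\mathcal Z$ is defined by $O(D)$ equations and has codimension $O(D)$, with a constant depending only on $M$ and $\Gamma$.

We compare this with the reducible locus. It is the image, under a proper map, of the variety of pairs consisting of a representation and an invariant subspace $0\ne V_1\ne V$. Let $(\pi,V_1)$ be such a pair, let $\mathfrak p\subset\End V$ be the stabilizer of $V_1$, and put $U:=\End V/\mathfrak p=\Hom(V_1,V/V_1)$. Projection to the Grassmannian shows that the variety of pairs has dimension at most $\dim U+\dim Z^1(\Gamma,\mathfrak p)$ at this point. Since $H^2=0$, the number $\dim Z^1(\Gamma,U)=\dim U+\dim H^1(\Gamma,U)-\dim H^0(\Gamma,U)$ is additive in exact sequences. So the codimension of the reducible locus at $\pi$ is at least the minimum, over $V_1$, of
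\[
\dim H^1(\Gamma,U)-\dim H^0(\Gamma,U).
\]
Now $U\neq0$ is an iterated extension of representations $\Hom(\pi_i,\pi_j)$. By Shapiro's lemma and \eqref{euler}, each of these contributes
\[
(2g_X-2+h)\,D\dim\rho_i\dim\rho_j\ge D^2/6.
\]
If $p$ was chosen large enough, this exceeds the codimension of $\mathcal Z$. Then $\mathcal Z$ contains an irreducible representation, which proves Theorem~\ref{main}(i) and (iii). \qed

\section{Singular types}\label{sec-sing}

To finish the proof of Theorem~\ref{main}(ii), we must allow basis vectors of class $(2,2)$. By \eqref{tensor} it suffices to work with $\Lambda$. We begin with $l=1$.

\begin{lemma}\label{eichler}
Let $l=1$ and let $\rho_1$ be an elementary type of class $(1,2)$ close to $\sigma_+$. There is a surjection $\tilde\rho\to\rho_1$ which is bijective on $W$ and has $\I^+(\tilde\rho)=0$. Its kernel has as constituents the trivial representation and a type as close to $\sigma_-$ as we wish.
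\end{lemma}

\begin{proof}
Let $\mathcal E:=M_2(\Lambda)\oplus\C E_2^*$, where $M_2(\Lambda)$ is the space of holomorphic modular forms of weight $2$. For a non-singular $\rho$ and $w\in W(\rho)$, consider the property
\begin{equation}\label{separate}
\text{for every $0\ne E\in\mathcal E$ there is $\xi\in S_2(\rho^\vee)$ with $\pr{\bar Ew}\xi\ne0$.}
\end{equation}
Since $\rho_1$ is linked to $\sigma_-$, there is an extension $\rho_2$ of $\rho_1$ by $\sigma_-$ with $c\ne0$. The kernel of $c$ is spanned by $\bar s$, a multiple of $\bar fe_1$. The operator $L$ is injective on $W(\rho_2)$, because $\K^+$ vanishes for both constituents.

We claim that $(\rho_2,\bar s)$ satisfies \eqref{separate}. As $R(\bar E\bar s)\in\C\bar s$, the function $\bar E\bar s$ lies in $\A_1(\rho_2)$. If it is annihilated by $S_2(\rho_2^\vee)$, then duality gives $\bar E\bar s=Lw$ with $w\in W(\rho_2)$. The image of $w$ in $W(\rho_1)$ is holomorphic, hence zero, so $w\in\C\bar s$. But $L(\bar fe_1)=(L\bar f)e_1+\bar fe_{-1}$. Comparing coefficients of $e_{-1}$ gives $w=0$, and so $E=0$.

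Now use \eqref{moved}, conjugated, to replace $\sigma_-$ by a nearby non-singular type with $W=0$, and deform the extension along with it. We get a type $\rho_3$ near $\rho_2$ for which $W(\rho_3)\to W(\rho_1)$ is bijective. The line $W(\rho_3)=\C w$ is the kernel of an operator of rank one on $\V_0(\rho_3)$, so it is close to $\C\bar s$. The spaces $S_2(\rho^\vee)$ are the annihilators of $L\V_0(\rho)$ in $\V_2(\rho^\vee)$, so they vary continuously near $\rho_2$. Hence $(\rho_3,w)$ satisfies \eqref{separate}.

We can therefore choose $\xi\in S_2(\rho_3^\vee)$ such that the scalar function $\phi:=(w,\xi)$, of weight $2$, satisfies
\[
\pr\phi{\bar E}=0\quad\text{for }E\in M_2(\Lambda),\qquad\pr\phi{\overline{E_2^*}}\ne0 .
\]
The first condition gives an exponentially decaying function $w_0$ of weight $0$ with $Rw_0=-\phi$. Indeed, $\phi$ defines a $(1,0)$-form on $X$ of class $L^r$ for some $r>2$. On the Sobolev functions of class $W^{1,r}$ that vanish at the cusps, $\partial$ has closed range. The annihilator of this range consists of the antiholomorphic differentials with at most simple poles at the cusps, i.e., of $\overline{M_2(\Lambda)}$. So a solution exists, and it is H\"older continuous on $X$. This gives exponential decay in $v$, and elliptic estimates give the same for the derivatives.

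Let $\tilde\rho$ be the extension of $\rho_3$ by the trivial representation given by the closed form $(\xi,0)$, that is, by the periods of the Eichler integral of $\xi$. By \eqref{triangular}, $\tilde w:=(w_0,w)$ satisfies $R\tilde w=(0,Rw)$ and $LR\tilde w=0$. The trivial type has $W=0$, so $W(\tilde\rho)=\C\tilde w$. If $\tilde w$ were in $\I^+(\tilde\rho)$, then $w_0$ would be the image under $L$ of a decaying function, and its integral would vanish. But
\[
\frac3\pi\int w_0=\pr{w_0}{R\overline{E_2^*}}=\pr\phi{\overline{E_2^*}}\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $M$ satisfy (C1) and (C2), and suppose first that $l=1$. Let $\mathcal J$ be the set of indices of class $(2,2)$ in Lemma~\ref{basis}. Carry out the construction of Section~\ref{sec-build}, treating these indices as if they had class $(1,2)$. This gives a type $\rho$ with a surjection onto $\bigoplus_{j\in\mathcal J}\rho_j$. Its kernel $\rho^\flat$ is the result of the same construction with the indices in $\mathcal J$ omitted. Let $\rho^\sharp$ be the pullback of $\rho$ along the surjections $\tilde\rho_j\to\rho_j$ of Lemma~\ref{eichler}.

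By left exactness, $W(\rho^\sharp)=W(\rho)$, with the same $c$. The four subspaces for $\rho^\sharp$ contain those for $\rho^\flat$, which are those of $M$. They are contained in those for $\rho$, which differ from those of $M$ only in that $\I^+(\rho)$ contains the $w_j$ with $j\in\mathcal J$. For such $j$, the $j$th coordinate vanishes on $\I^+(\rho^\sharp)$, because $\I^+(\tilde\rho_j)=0$. So $\rho^\sharp$ has the same data as $M$. Copies of the trivial type contribute only discrete series, of both signs. After adding enough of them, Lemma~\ref{data} gives \eqref{goal}.

For general $l$ we use the translation principle \cite{Zu}: the functor that sends $M'$ to the generalized $l^2$-eigenspace in $M'\otimes F_{l-1}$ is an equivalence from $\HC(1,0)$ to $\HC(l^2,\e)$, and it takes $\FD(1),\DS^\pm(1)$ to $\FD(l),\DS^\pm(l)$. It respects (C1). It also respects (C2), since $\K^\pm\subset\I^\pm$ says that every submodule without the constituent $\DS^\mp$ maps to zero in every quotient without the constituent $\DS^\pm$. So $M$ is the translate of a module $M'$ that satisfies (C1) and (C2). Let $\rho'$ be the type just constructed for $M'$.

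The constituents of $\rho'$ are trivial or arbitrarily close to $\chi^{\pm1}\otimes F_1$. On cusp forms of weight $0$, the eigenvalues of $\Omega$ are at most $1$ for the trivial type, and have the form $(1+ir)^2$, $r\in\R$, for $\chi^{\pm1}\otimes F_1$. By Lemma~\ref{analytic}(iii) and left exactness, we may therefore assume that $\A_{\nu^2}(\rho')$ has no vector of weight $0$ for $\nu=3,5,\dots,2l-1$. These modules are then sums of discrete series. As in case C of Section~\ref{sec-ex}, they contribute only discrete series to $\A_{l^2}(\rho'\otimes F_{l-1})$. By \eqref{tensor}, the only other contribution is the translate of $\A_1(\rho')$. Hence $\Ind_\Lambda^\Gamma(\rho'\otimes F_{l-1})$ satisfies \eqref{goal}.
\end{proof}

\end{document}
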